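\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathbf{data}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Orlicz phase problems via barriers]{Regularity for Orlicz phase problems via barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

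\begin{abstract}
We give a short proof of the maximal regularity and Morrey decay theorems of Baasandorj and Byun for scalar minimizers of functionals modelled on
\[
v\mapsto\int_\Omega f(x,v)\Big[G(|Dv|)+\sum_{i=1}^N a_i(x)H_i(|Dv|)\Big]\,dx .
\]
All their cases are covered, including the borderline ones and the dependence of the integrand on the minimizer. The only competitors used are truncations of the minimizer $u$ by a barrier. When the barrier is a Lipschitz solution of the frozen equation, Stampacchia's lemma turns minimality into a uniform harmonic type approximation with a power rate. The proof needs no higher integrability, no Lipschitz truncation, no Musielak--Orlicz Sobolev inequality and no distinction between phases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns minimizers of functionals whose growth is described by
\begin{equation}\label{psi}
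\Psi(x,t):=G(t)+\sum_{i=1}^N a_i(x)H_i(t)\qquad(x\in\Omega,\ t\ge0),
\end{equation}
where $\Omega\subset\R^n$ is bounded and open, $n\ge2$, the coefficients $a_i$ are bounded and non-negative, and $G,H_i$ belong to the class $\N$ of Definition \ref{def:N}, with a common index $s\ge1$. The best known examples are the following.
\begin{enumerate}
\item[1.] Orlicz growth, $\Psi=G(t)$, see \cite{L}.
\item[2.] Double phase growth, $\Psi=t^p+a(x)t^q$, see \cite{Zh,CM1,CM2,BCM3}.
\item[3.] The borderline case $\Psi=t^p+a(x)t^p\log(1+t)$, see \cite{BCM2}.
\item[4.] Multi-phase and Orlicz double phase growth, see \cite{DO} and \cite{BO}.
\end{enumerate}
In the second example, with $a\in C^{0,\alpha}$, the gradient of a minimizer is H\"older continuous if $q/p\le1+\alpha/n$, if the minimizer is bounded and $q\le p+\alpha$, or if it is of class $C^{0,\gamma}$ and $q<p+\alpha/(1-\gamma)$ \cite{CM1,CM2,BCM3}. Some bound of this kind is necessary \cite{ELM}. Baasandorj and Byun \cite{BB} extended all three statements to \eqref{psi}. Our purpose is to give a simpler proof of their two main theorems, which we now describe.

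We consider the functional
\begin{equation}\label{functional}
\F(v,\Omega):=\int_\Omega F(x,v,Dv)\,dx,
\end{equation}
where $F:\Omega\times\R\times\R^n\to\R$ is continuous and, for constants $0<\nu\le L$,
\begin{equation}\label{growth}
\nu\Psi(x,|z|)\le F(x,y,z)\le L\Psi(x,|z|).
\end{equation}

\begin{defn}
We call $u\in W^{1,1}(\Omega)$ a local minimizer of $\F$ if $\Psi(x,|Du|)\in L^1(\Omega)$ and $\F(u,\supp(u-v))\le\F(v,\supp(u-v))$ for all $v\in W^{1,1}_\loc(\Omega)$ such that $\supp(u-v)\Subset\Omega$.
\end{defn}

By a modulus we mean a continuous concave function from $[0,\infty)$ to $[0,\infty)$ which vanishes at $0$. We assume that $|a_i(x_1)-a_i(x_2)|\le[a_i]\,\omega_i(|x_1-x_2|)$ for moduli $\omega_i$ and constants $[a_i]$, and put
\[
\Lambda(r,t):=\sum_{i=1}^N\frac{\omega_i(r)}{1+\omega_i(r)}\,\frac{H_i(t)}{G(t)}\qquad(r,t>0).
\]
The a priori information on $u$ determines a function $T$:
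\[
\begin{array}{lll}
\text{(I)}&\text{no further information,}&T(r):=G^{-1}(r^{-n});\\[2pt]
\text{(II)}&u\in L^\infty(\Omega),&T(r):=r^{-1};\\[2pt]
\text{(III)}&u\in C^{0,\gamma}(\Omega)\text{ for some }\gamma\in(0,1),\quad&T(r):=r^{\gamma-1}.
\end{array}
\]
Each of the assumptions (I), (II), (III) is understood to include the balance condition
\begin{equation}\label{balance}
\lambda:=\sup_{r>0}\Lambda(r,T(r))<\infty .
\end{equation}
We shall also use the two supplementary conditions
\begin{gather}
\lim_{r\to0^+}\Lambda(r,T(r))=0,\label{vanish}\\
\omega_i(r)=r^{\alpha_i}\quad\text{with }\alpha_i\in(0,1],\qquad i=1,\dots,N.\label{power}
\end{gather}
As for the structure of the integrand, $F(x,y,\cdot)$ is of class $C^2$ in $\R^n\setminus\{0\}$, and for $z\neq0$
\begin{equation}\label{ell}
|D_zF||z|+|D^2_{zz}F||z|^2\le L\Psi(x,|z|),\qquad
\langle D^2_{zz}F\,\xi,\xi\rangle\ge\nu\frac{\Psi(x,|z|)}{|z|^2}|\xi|^2 .
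\end{equation}
Moreover, for a modulus $\omega\le1$,
\begin{align}
|D_zF(x_1,y,z)-D_zF(x_2,y,z)||z|&\le L\omega(|x_1-x_2|)\Psi(x_1,|z|)+L\sum_{i=1}^N|a_i(x_1)-a_i(x_2)|H_i(|z|),\label{contx}\\
|F(x,y_1,z)-F(x,y_2,z)|&\le L\omega(|y_1-y_2|)\Psi(x,|z|).\label{conty}
\end{align}

We write $\data$ for $n,N,s,\nu,L,\lambda,[a_i],\omega_i(1),\omega(\cdot)$, together with $\|\Psi(x,|Du|)\|_{L^1(\Omega)}$ and $\|u\|_{L^1(\Omega)}$ in case (I), $\|u\|_{L^\infty(\Omega)}$ in case (II), and $\gamma,[u]_{0,\gamma}$ in case (III). Under \eqref{power} it includes the $\alpha_i$. Under \eqref{vanish} it includes the functions $\omega_i$ and the rate of convergence in \eqref{vanish}, which enter the proof in \cite{BB} as well. For $\Omega_0\Subset\Omega$, the symbol $\data(\Omega_0)$ stands for $\data$ and $\dist(\Omega_0,\partial\Omega)$.

\begin{thm}[Maximal regularity]\label{thm:mr}
Let $u$ be a local minimizer of $\F$ under \eqref{growth} and \eqref{ell}--\eqref{conty}. Suppose that $\omega(t)=\min\{t^\mu,1\}$ with $\mu\in(0,1)$ and that \eqref{power} holds. Assume {\rm(I)}, or {\rm(II)}, or {\rm(III)} together with \eqref{vanish}. Then $Du\in C^{0,\theta}_\loc(\Omega)$ for an exponent $\theta\in(0,1)$ depending only on $n,s,\nu,L,\mu$ and $\alpha_1,\dots,\alpha_N$.
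\end{thm}

\begin{thm}[Morrey decay]\label{thm:md}
Let $u$ be a local minimizer of $\F$ under \eqref{growth} and \eqref{ell}--\eqref{conty}. Assume either
\begin{enumerate}
\item[(a)] one of {\rm(I)}, {\rm(II)}, {\rm(III)}, together with \eqref{vanish}, or
\item[(b)] one of {\rm(I)}, {\rm(II)}, together with \eqref{power}.
\end{enumerate}
Then $u\in C^{0,\theta}_\loc(\Omega)$ for all $\theta\in(0,1)$. Furthermore, given $\Omega_0\Subset\Omega$ and $\sigma\in(0,n)$, there is $c\equiv c(\data(\Omega_0),\sigma)$ such that
\begin{equation}\label{morrey}
\int_{B_\rho}\Psi(x,|Du|)\,dx\le c\Big(\frac\rho R\Big)^{n-\sigma}\int_{B_R}\Psi(x,|Du|)\,dx
\end{equation}
for all concentric balls $B_\rho\subset B_R\subset\Omega_0$ with $R\le1$.
\end{thm}

\begin{rmk}
Theorems 1.1 and 1.2 of \cite{BB} concern $N=2$ and $F=F_G+\sum_i a_i(x)F_{H_i}$, where each $F_\Phi$ satisfies \eqref{ell}--\eqref{conty} with $\Phi$ in place of $\Psi$ and without the sum in \eqref{contx}. Adding these inequalities gives our hypotheses. The general double phase integrands of \cite[Theorems 10.1 and 10.2]{BB} satisfy our hypotheses with $2L$ in place of $L$. Thus those four theorems, and the $N$-phase version indicated in \cite[Remark 1.1]{BB}, are contained in the statements above. The other results of \cite{BB} (absence of the Lavrentiev gap, Harnack's inequality, higher integrability, minimizers in $L^\kappa$) are neither used nor reproved here.
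\end{rmk}

The proof in \cite{BB} follows the scheme of Baroni, Colombo and Mingione \cite{BCM3}. It passes through a Sobolev--Poincar\'e inequality for $\Psi$, Gehring's lemma in the interior and up to the boundary, a harmonic type approximation based on Lipschitz truncation, three comparison problems, and a nested exit time argument over the phases. The most economical treatment we know is that of H\"ast\"o and Ok \cite{HO3}, which builds on \cite{HO1,HO2}. It allows much more general growth, but no dependence on $u$. It still rests on a Sobolev--Poincar\'e inequality in generalized Orlicz spaces, higher integrability and the harmonic approximation of \cite{BCM3}. The recent vectorial results of \cite{CZ} use the same tools. The improved double phase range for $p>n$ in \cite{HO4} is obtained by a reduction to case (III).

Our proof works with the oscillation of $u$ instead of its energy. We test minimality only with functions $\min\{u,\phi\}$ and $\max\{u,\phi\}$. The energy of $u$ on $\{u>\phi\}$ is then bounded by that of $\phi$, so the balance condition is needed only at the slopes of $\phi$, which we choose. A barrier that blows up at the boundary gives local boundedness, and truncated cones give H\"older continuity. The main step is Lemma \ref{lem:hta}. There $\phi=h+k$, where $h$ solves the frozen equation with mollified boundary values. Since $h$ is Lipschitz up to the boundary, it is an admissible competitor for every choice of the coefficients. Minimality shows that $|Du-Dh|$ has small mean on each set $\{u>h+k\}$, and therefore $u-h$ is uniformly small.

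Apart from textbook facts on Sobolev and Campanato spaces, we quote two results on autonomous functionals: the Hilbert--Haar existence theorem and Lieberman's interior estimate. Both are stated in Section \ref{sec:aut}. The second is also the basis of \cite{BCM3,BB}.

Several ingredients are borrowed. The level set lemma is Stampacchia's \cite{St}. Lemma \ref{lem:hc} is De Giorgi's argument in the form of Ladyzhenskaya and Ural'tseva \cite{LU}; for generalized Orlicz growth see \cite{HHL,SV}. Lemma \ref{lem:sup} is a familiar point selection argument, and Lemma \ref{lem:small} uses Widman's hole filling \cite{W}. Perturbation in the uniform norm goes back to Caffarelli \cite{Caf}, and De Silva and Savin \cite{DS} compare almost minimizers with regular barriers. Frozen problems with Lipschitz boundary values occur, for instance, in \cite{DDH}. The bounded slope condition appears in the last step of \cite{BB}, once $Du$ is known to be bounded. What appears to be new is the proof of Lemma \ref{lem:hta}, the barrier in Lemma \ref{lem:lb}, and the resulting route to the two theorems.

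Section \ref{sec:2} collects notation and preliminary lemmas. Section \ref{sec:3} contains the low order regularity and Section \ref{sec:4} the approximation lemma. Theorems \ref{thm:md} and \ref{thm:mr} are proved in Sections \ref{sec:5} and \ref{sec:6}.

\section{Notations and preliminaries}\label{sec:2}

\subsection{Notations}
We set $n':=n/(n-1)$, $p:=1+1/s$ and $q:=1+s$. A constant is called \emph{universal} if it depends only on $n,s,\nu,L$. The letter $c$ denotes positive constants that may change from line to line. The mean of $v$ over $U$ is $(v)_U=\fint_Uv\,dx$. Suprema, infima and oscillations are essential ones.

\begin{defn}\label{def:N}
The class $\N$ consists of all $\Phi\in C^1([0,\infty))\cap C^2((0,\infty))$ with $\Phi(0)=0$, $\Phi'(t)>0$ and $1/s\le t\Phi''(t)/\Phi'(t)\le s$ for $t>0$.
\end{defn}

This class is closed under sums, positive multiples and dilations of the variable. Integrating $p\Phi'\le(t\Phi')'\le q\Phi'$ gives $p\Phi\le t\Phi'\le q\Phi$. Hence, for $k\ge1$ and $t,\tau>0$,
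\begin{equation}\label{Phi}
k^p\Phi(t)\le\Phi(kt)\le k^q\Phi(t),\qquad
\Big(\frac\tau t\Big)^p\le1+\frac{\Phi(\tau)}{\Phi(t)},\qquad
\Phi'(t)\tau\le q\big(\Phi(t)+\Phi(\tau)\big).
\end{equation}
For a ball $B\subset\Omega$ we define $\Psi_B^+,\Psi_B^-\in\N$ by replacing each $a_i$ in \eqref{psi} with $\sup_Ba_i$ and $\inf_Ba_i$, respectively.

\subsection{Stampacchia's lemma}

\begin{lem}\label{lem:st}
{\rm(i)} Let $Y:[k_0,k_0+l_0]\to[0,\infty)$ be non-increasing, and suppose that $(l-k)Y(l)^{1/n'}\le\kappa Y(k)$ whenever $k<l$. If $2^n\kappa Y(k_0)^{1/n}\le l_0$, then $Y(k_0+l_0)=0$.

{\rm(ii)} Let $B$ be a ball and $v\in W^{1,1}(B)$ with $v_+\in W^{1,1}_0(B)$. If
\[
\int_{\{v>k\}}|Dv|\,dx\le\kappa\,|\{v>k\}|\qquad\text{for all }k\ge0,
\]
then $v\le c(n)\,\kappa\,|\{v>0\}|^{1/n}$ a.e.\ in $B$.
\end{lem}

\begin{proof}
For (i), induction on $j$ gives $Y\big(k_0+(1-2^{-j})l_0\big)\le2^{-jn}Y(k_0)$. For (ii), Sobolev's inequality yields $(l-k)|\{v>l\}|^{1/n'}\le\|(v-k)_+\|_{L^{n'}}\le c\kappa|\{v>k\}|$, and (i) applies.
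\end{proof}

\subsection{Autonomous functionals}\label{sec:aut}
In this subsection $\Phi\in\N$, and $F_0\in C^0(\R^n)\cap C^2(\R^n\setminus\{0\})$ satisfies \eqref{ell} with $\Phi$ in place of $\Psi(x,\cdot)$. Then $F_0\in C^1(\R^n)$ and $DF_0(0)=0$. Near the origin $|D^2F_0(z)|\le c|z|^{p-2}$, so Taylor's formula holds on every segment and $F_0$ is strictly convex. We use the following two classical results.

\smallskip\noindent
\emph{The Hilbert--Haar theorem} \cite[Chapter 1]{Gi}. Let $B$ be a ball and $g:\partial B\to\R$. Suppose that for each $y\in\partial B$ there are affine functions $P^\pm$ of slope at most $K$ with $P^-\le g\le P^+$ on $\partial B$ and equality at $y$. Then $\int_BF_0(Dv)\,dx$ has a minimizer $h$ among the Lipschitz functions equal to $g$ on $\partial B$, and $|Dh|\le K$.

\smallskip\noindent
\emph{Lieberman's estimate} \cite[Theorem 1.7 and Lemma 5.1]{L}. Let $\Phi(1)=1$. If $h\in W^{1,\Phi}(B_{1/2})$ is a weak solution of $\operatorname{div}DF_0(Dh)=0$ with $|h|\le1$, then
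\begin{equation}\label{lieb}
\|h\|_{C^{1,\beta_0}(B_{1/4})}\le c,
\end{equation}
where $\beta_0\in(0,1)$ and $c$ are universal.

\begin{lem}\label{lem:h}
Let $g\in C^2(\overline B_{1/2})$ with $|g|\le1$ and $|Dg|+|D^2g|\le M/2$. There is a Lipschitz function $h$ with $h=g$ on $\partial B_{1/2}$, $|h|\le1$, $|Dh|\le M$ and
\begin{equation}\label{EL}
\int_{B_{1/2}}\langle DF_0(Dh),D\varphi\rangle\,dx=0\qquad\text{for all }\varphi\in W^{1,1}_0(B_{1/2}).
\end{equation}
\end{lem}

\begin{proof}
For $x,y\in\partial B_{1/2}$ we have
\[
|g(x)-g(y)-\langle Dg(y),x-y\rangle|\le\tfrac M4|x-y|^2=\tfrac M2\langle y,y-x\rangle,
\]
and the right-hand side is affine in $x$. So the Hilbert--Haar theorem applies with $K=M$. The Euler--Lagrange equation extends to $\varphi\in W^{1,1}_0$ because $DF_0(Dh)$ is bounded. Testing it with $(\pm h-1)_+$ gives $|h|\le1$.
\end{proof}

\begin{lem}\label{lem:conv}
Let $\Phi(1)\ge1/2$, $M\ge1$ and $\delta\in(0,1]$. If $z,\xi\in\R^n$ and $|\xi|\le M$, then, with a universal $c$,
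\[
|z-\xi|\le\delta+cM^2\delta^{-q-1}\big[F_0(z)-F_0(\xi)-\langle DF_0(\xi),z-\xi\rangle\big].
\]
\end{lem}

\begin{proof}
The bracket is non-negative, so we may assume that $z=\xi+le$ with $|e|=1$ and $l>\delta$. By Taylor's formula the bracket equals
\[
\int_0^l(l-t)\langle D^2F_0(\xi+te)e,e\rangle\,dt\ge\frac{\nu l}2\int_0^{\delta/2}\frac{\Phi(|\xi+te|)}{|\xi+te|^2}\,dt .
\]
On at least half of $[0,\delta/2]$ we have $\delta/8\le|\xi+te|\le2M$. There the last integrand is at least $\delta^q/(cM^2)$, by \eqref{Phi}.
\end{proof}

\section{Basic regularity results}\label{sec:3}

From now on $u$ is a local minimizer as in Theorem \ref{thm:md}. In this section constants depend only on $\data$ unless stated otherwise. A ball $B_r$ is called \emph{admissible} if $r\le1/2$ and $B_{2r}\Subset\Omega$. Every ball contained in an admissible ball is admissible.

\subsection{Barriers and scaling}
Minimality will be used only through the next lemma.

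\begin{lem}\label{lem:bar}
Let $B\Subset\Omega$ be a ball and $\phi\in W^{1,1}_\loc(B)$ with $(u-\phi)_+\in W^{1,1}_0(B)$. Put $A:=\{x\in B:u>\phi\}$. Then
\[
\int_AF(x,u,Du)\,dx\le\int_AF(x,\phi,D\phi)\,dx,\qquad
\int_A\Psi(x,|Du|)\,dx\le\frac L\nu\int_A\Psi(x,|D\phi|)\,dx .
\]
\end{lem}

\begin{proof}
Compare $u$ with $u-\chi_B(u-\phi)_+$, cancel the finite common part of the two energies, and use \eqref{growth}.
\end{proof}

The function $-u$ minimizes the functional with integrand $F(x,-y,-z)$, which satisfies the same hypotheses. So every one-sided estimate below has a mirror image. Moreover, for $y_0\in\R$ and $r,t_0,K_0>0$, the function
\begin{equation}\label{scale}
\tilde u(x):=\frac{u(x_0+rx)-y_0}{rt_0}
\end{equation}
minimizes the functional with integrand $K_0F(x_0+rx,y_0+rt_0y,t_0z)$. This integrand satisfies \eqref{growth} and \eqref{ell} with $\tilde\Psi(x,t):=K_0\Psi(x_0+rx,t_0t)$ and the same $\nu,L$.

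Let $S:=T^{-1}$. This function is decreasing, and $1/S(t)$ equals $G(t)^{1/n}$, $t$ and $t^{1/(1-\gamma)}$ in cases (I), (II) and (III). Let $B\subset\Omega$ be a ball of radius $r\le1$. Since $\osc_Ba_i\le2[a_i]\omega_i(r)$, the definition of $\Lambda$ gives
\begin{equation}\label{defect}
\frac{\Psi_B^+(t)}{\Psi_B^-(t)}-1\le c\sum_i\omega_i(r)\frac{H_i(t)}{G(t)}
\le c\,\Lambda(S(t),t)\max_i\Big(\omega_i(r)+\frac{\omega_i(r)}{\omega_i(S(t))}\Big).
\end{equation}
Indices with $\omega_i\equiv0$ do not contribute and are omitted. By concavity $\omega_i(r)/\omega_i(S)\le1+r/S$, so \eqref{balance} implies
\begin{equation}\label{defect2}
\Psi_B^+(t)\le c\Big(1+\frac r{S(t)}\Big)\Psi_B^-(t)\qquad\text{for all }t>0.
\end{equation}
If $u$ is bounded in $B$, we put
\[
E(B):=\frac{\osc_Bu}r,\qquad m(B):=\frac r{S(E(B))},\qquad
\Theta(B):=\sup_{0<t\le E(B)}\Big(\frac{\Psi_B^+(t)}{\Psi_B^-(t)}-1\Big),
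\]
with $m(B)=\Theta(B)=0$ if $E(B)=0$. Thus $\Theta(B)$ measures how far $\Psi$ is from being autonomous at the slopes that matter for $u$ in $B$. It is invariant under \eqref{scale}. In the three cases, respectively,
\begin{equation}\label{m}
m(B)=\big(r^nG(E(B))\big)^{1/n},\qquad m(B)=\osc_Bu,\qquad m(B)=\big(r^{-\gamma}\osc_Bu\big)^{1/(1-\gamma)} .
\end{equation}

\subsection{Local boundedness}

\begin{lem}\label{lem:lb}
The minimizer $u$ is locally bounded, and $m(B)+\Theta(B)\le c$ for every admissible ball $B$.
\end{lem}

\begin{proof}
By \eqref{defect2} it suffices to bound $m(B)$. In cases (II) and (III) this is immediate from \eqref{m}, so we assume (I).

\textbf{Step 1: Scaling.} Let $B=B_r(x_0)$ and $R:=2r$. On $B_1$ we define
\[
v(x):=\frac{u(x_0+Rx)-(u)_{B_R}}R,\qquad\tilde\Psi(x,t):=R^n\Psi(x_0+Rx,t),\qquad\Phi:=R^n\Psi^-_{B_R}.
\]
By \eqref{defect2},
\begin{equation}\label{lb1}
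\Phi\le\tilde\Psi(x,\cdot)\le c\big(\Phi+\Phi^{1+1/n}\big),\qquad
\int_{B_1}\Phi(|Dv|)\,dx\le\int_\Omega\Psi(x,|Du|)\,dx .
\end{equation}
The pointwise bound $|v(x)|\le c\int_{B_1}|Dv(y)||x-y|^{1-n}dy$ and Jensen's inequality give $\int_{B_1}\Phi(|v|)\,dx\le c$. By \eqref{Phi}, the function $w:=\Phi(v_+)$ satisfies $|Dw|\le q(w+\Phi(|Dv|))$. Hence $\|w\|_{W^{1,1}(B_1)}\le c$ and $\|w\|_{L^{n'}(B_1)}\le c$.

\textbf{Step 2: The barrier.} Let $d(x):=1-|x|$ and $b:=q(n^2-1)$, so that $(b+q)(1+1/n)=bn'$. For $K\ge1$ and $k\in[1,2]$ we put
\[
\psi:=Kd^{-b},\qquad\phi_k:=\Phi^{-1}(k\psi),\qquad A_k:=\{v>\phi_k\}=\{w>k\psi\},\qquad Y(k):=\int_{A_k}d^{-bn'}dx .
\]
Then $Y(1)\le K^{-n'}\int_{B_1}w^{n'}dx\le cK^{-n'}$. From $t\Phi'\ge\Phi$ we get $|D\phi_k|\le b\phi_k/d$, and so $\Phi(|D\phi_k|)\le cKd^{-b-q}$. By \eqref{lb1} and the choice of $b$,
\begin{equation}\label{lb2}
\psi+|D\psi|+\tilde\Psi(x,|D\phi_k|)\le cK^{1+1/n}d^{-bn'} .
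\end{equation}
In particular $D\phi_k$ and $D\psi$ are integrable on $A_k$. By dominated convergence, $(v-\phi_k)_+$ is the limit in $W^{1,1}(B_1)$ of the compactly supported functions $(\min\{v,j\}-\phi_k)_+$ as $j\to\infty$. So it belongs to $W^{1,1}_0(B_1)$, and so does $(w-k\psi)_+$ for the same reason. Lemma \ref{lem:bar} and \eqref{lb2} now give
\begin{equation}\label{lb3}
\int_{A_k}\Phi(|Dv|)\,dx\le cK^{1+1/n}Y(k).
\end{equation}

\textbf{Step 3: Conclusion.} For $1\le k<l\le2$ let $f:=(w-k\psi)_+-(w-l\psi)_+\in W^{1,1}_0(B_1)$. On $A_l$ we have $f=(l-k)\psi$, and on $A_k\setminus A_l$ we have $w\le2\psi$. Therefore $|Df|\le c(\psi+|D\psi|+\Phi(|Dv|))\chi_{A_k}$. By Sobolev's inequality, \eqref{lb2} and \eqref{lb3},
\[
(l-k)K\,Y(l)^{1/n'}\le\|f\|_{L^{n'}}\le cK^{1+1/n}Y(k).
\]
This is the hypothesis of Lemma \ref{lem:st}(i) with $\kappa=cK^{1/n}$. Since $\kappa Y(1)^{1/n}\le cK^{(1-n')/n}$, we obtain $Y(2)=0$ for a large $K\equiv K(\data)$. Thus $\Phi(v_+)\le c$ in $B_{1/2}$, and by symmetry $\Phi(|v|)\le c$ there. As $E(B)\le4\sup_{B_{1/2}}|v|$ and $r^nG\le\Phi$, we conclude that $m(B)\le c$.
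\end{proof}

\subsection{H\"older continuity}

\begin{lem}\label{lem:hc}
Let $B$ be admissible, and suppose that $\Theta(B')\le\Theta_0$ for all balls $B'\subset B$. There are $c$ and $\gamma_0\in(0,1)$, depending only on $n,s,\nu,L,\Theta_0$, such that
\begin{equation}\label{hc}
\osc_{B_{\tau r}(x)}u\le c\,\tau^{\gamma_0}\osc_{B_r(x)}u\qquad\text{whenever }B_r(x)\subset B\text{ and }0<\tau\le1.
\end{equation}
\end{lem}

\begin{proof}
In this proof constants depend only on $n,s,\nu,L,\Theta_0$. It is enough to show that the oscillation drops by a fixed factor from $B_r(x)$ to $B_{r/4}(x)$. By \eqref{scale} and symmetry we may assume that this ball is $B_1$, that $\sup_{B_1}u=0$ and $\inf_{B_1}u=-1$, and that $u\le-1/2$ on at least half of $B_{1/2}$. Then $\Psi^+_{B_1}\le(1+\Theta_0)\Psi^-_{B_1}$ on $(0,1]$.

For $\rho\in\{1/2,1\}$ let $\zeta_\rho:=\min\{1,2-2|x|/\rho\}$ on $B_\rho$. Given $t\in(0,1]$ and $k\ge0$, put $A:=\{x\in B_\rho:u+t\zeta_\rho>k\}$. Lemma \ref{lem:bar} applies in $B_\rho$ with $\phi=k-t\zeta_\rho$, because $(u-\phi)_+\le t\zeta_\rho$. It gives $\int_A\Psi^-_{B_1}(|Du|)\,dx\le c\Psi^-_{B_1}(t)|A|$. By \eqref{Phi},
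\begin{equation}\label{hc1}
\int_A|Du|^p\,dx\le c\,t^p|A| .
\end{equation}

Let $J\ge1$ be an integer. For $t=2^{-2},\dots,2^{-J-1}$ the sets $\mathcal D:=B_{1/2}\cap\{-2t<u<-t\}$ are disjoint, so we can fix one of these $t$ with $|\mathcal D|\le c/J$. The function $\min\{(u+2t)_+,t\}$ vanishes on half of $B_{1/2}$. We apply to it Poincar\'e's inequality, then H\"older's inequality, and then \eqref{hc1} with $\rho=1$, $k=0$ and $2t$ in place of $t$:
\[
t\,|B_{1/2}\cap\{u>-t\}|\le c\int_{\mathcal D}|Du|\,dx\le c\,t\,|\mathcal D|^{1-1/p}\le c\,t\,J^{-(1-1/p)} .
\]
Now let $v:=u+t\zeta_{1/2}$ on $B_{1/2}$. By \eqref{hc1} with $\rho=1/2$, it satisfies the hypothesis of Lemma \ref{lem:st}(ii) with $\kappa=ct$. Since $\{v>0\}\subset\{u>-t\}$, we get $v\le ctJ^{-(1-1/p)/n}\le t/2$ for a suitable $J$. Hence $u\le-t/2\le-2^{-J-2}$ in $B_{1/4}$.
\end{proof}

By Lemma \ref{lem:lb}, estimate \eqref{hc} holds in all admissible balls with constants depending on $\data$. From now on $u$ denotes the continuous representative.

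\begin{lem}\label{lem:sup}
If $B=B_r(x_0)$ is admissible and $y\in\R$, then $|u(x_0)-y|\le c\fint_B|u-y|\,dx$.
\end{lem}

\begin{proof}
Assume $u(x_0)\ne y$ and put $d(x):=r-|x-x_0|$. Let $x_1$ maximize $d^n|u-y|$ on $\overline B$, and set $M:=|u(x_1)-y|$ and $\rho:=d(x_1)/2$. Then $|u-y|\le2^nM$ in $B_\rho(x_1)$. By \eqref{hc}, $|u-y|\ge M/2$ in $B_{\tau\rho}(x_1)$ for some $\tau\equiv\tau(\data)$. Hence $r^n|u(x_0)-y|\le(2\rho)^nM\le c\int_B|u-y|\,dx$.
\end{proof}

\subsection{Energy and oscillation}
The next estimate lets us pass from oscillation to energy and back.

\begin{lem}\label{lem:eo}
If $B_{2r}=B_{2r}(x_0)$ is admissible, then
\[
\int_{B_{r/2}}\Psi(x,|Du|)\,dx\le c\,r^n\,\Psi^+_{B_r}(E(B_r))\le c\int_{B_{2r}\setminus B_{r/2}}\Psi(x,|Du|)\,dx .
\]
\end{lem}

\begin{proof}
For the first inequality use Lemma \ref{lem:bar} in $B_r$ with $\phi:=\inf_{B_r}u+E(B_r)(2|x-x_0|-r)_+$. Indeed, $\phi=\sup_{B_r}u$ on $\partial B_r$, $|D\phi|\le2E(B_r)$, and $Du=0$ a.e.\ in $B_{r/2}\cap\{u\le\phi\}$.

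Lemma \ref{lem:bar} with constant barriers shows that $\osc_{B_r}u=\osc_{\partial B_r}u$. Let $U:=B_{2r}\setminus\overline B_{r/2}$, which is connected since $n\ge2$. We apply Lemma \ref{lem:sup} with $y=(u)_U$ to the balls $B_{r/2}(x)\subset U$, $x\in\partial B_r$. Together with Poincar\'e's inequality on $U$ this gives
\[
E(B_r)\le\frac cr\fint_U|u-(u)_U|\,dx\le c\fint_U|Du|\,dx .
\]
Since $E(B_r)\le2E(B_{2r})$ and $\Theta(B_{2r})\le c$, Jensen's inequality yields
\[
\Psi^+_{B_r}(E(B_r))\le c\,\Psi^-_{B_{2r}}(E(B_r))\le c\fint_U\Psi(x,|Du|)\,dx .\qedhere
\]
\end{proof}

For a ball $B$ of radius $r$, the error made by freezing the functional in $B$ will be measured by
\[
\eps(B):=\Theta(B)+\omega(r)+\omega\big(\osc_Bu\big).
\]
If \eqref{power} holds, then \eqref{defect} gives, in each of the cases (I)--(III),
\begin{equation}\label{Thpower}
\Theta(B)\le c\max_i\big(r^{\alpha_i}+m(B)^{\alpha_i}\big).
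\end{equation}

\begin{lem}\label{lem:small}
Given $d_0,\eps\in(0,1]$, there is $r_*\equiv r_*(\data,d_0,\eps)>0$ such that $\eps(B)\le\eps$ for all balls $B=B_r(x_0)$ with $x_0\in\Omega$, $\dist(x_0,\partial\Omega)\ge d_0$ and $r\le r_*$.
\end{lem}

\begin{proof}
Here constants may also depend on $d_0$, and $r\le d_0/8$. The ball $B_{d_0/4}(x_0)$ is admissible. We have $\osc_{B_{d_0/8}(x_0)}u\le c$, by Lemma \ref{lem:sup} with $y=0$ in case (I) and by assumption in the other cases. So $\osc_Bu\le cr^{\gamma_0}$ by \eqref{hc}, and it remains to treat $\Theta(B)$.

Under assumption (a) of Theorem \ref{thm:md}, fix $\delta>0$. For $t\le E(B)$ we have $r/S(t)\le m(B)\le c$. Distinguishing $S(t)\le\delta$ from $S(t)>\delta$ in \eqref{defect}, we find
\[
\Theta(B)\le c\sup_{\rho\le\delta}\Lambda(\rho,T(\rho))+c\max_i\omega_i(r)\Big(1+\frac1{\omega_i(\delta)}\Big).
\]
This is small if we choose first $\delta$ and then $r_*$.

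Under assumption (b) it suffices, by \eqref{Thpower}, to make $m(B)$ small. In case (II), $m(B)=\osc_Bu\le cr^{\gamma_0}$. In case (I), put $I(r):=\int_{B_r(x_0)}\Psi(x,|Du|)\,dx$. Lemma \ref{lem:eo} gives $m(B)^n\le cI(2r)$ and $I(r/2)\le c\,(I(2r)-I(r/2))$. Hence $I(r/2)\le\frac c{c+1}I(2r)$, and by iteration $m(B)^n\le cr^{\delta}$ for some $\delta\equiv\delta(\data)>0$.
\end{proof}

\section{Harmonic type approximation}\label{sec:4}

\begin{lem}\label{lem:hta}
There are universal constants $c$ and $\kappa_0>0$ with the following property. Let $B=B_r(x_0)$ be admissible, let $\Theta(B')\le1$ for all balls $B'\subset B$, and let $\eps>0$ satisfy $\eps(B)\le\eps$. Then there is an affine function $P$ with $|DP|\le cE(B)$ and
\begin{equation}\label{hta}
\sup_{B_{\tau r}(x_0)}|u-P|\le c\,\big(\tau^{1+\beta_0}+\eps^{\kappa_0}\big)\osc_Bu\qquad\text{for all }\tau\in(0,1/4].
\end{equation}
\end{lem}

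\begin{proof}
All constants in this proof are universal. Put $\delta:=\eps^{1/(5q+6)}$. We may assume that $E(B)>0$ and $\delta\le1/4$, since otherwise $P\equiv u(x_0)$ will do.

\textbf{Step 1: Scaling.} We apply \eqref{scale} with $y_0=u(x_0)$, $t_0=E(B)$ and $K_0=1/\Psi(x_0,E(B))$, and keep the letters $u,F,\Psi$. Then $B=B_1$ and
\[
|u|\le1,\qquad\Psi(0,1)=1,\qquad\tfrac12\le\Psi(x,1)\le2,\qquad\Psi^+_{B_1}(1)-\Psi^-_{B_1}(1)\le\eps .
\]
Condition \eqref{conty} becomes
\begin{equation}\label{h1}
|F(x,y,z)-F(x,0,z)|\le L\eps\,\Psi(x,|z|)\qquad\text{for }|y|\le1.
\end{equation}
Let $F_0(z):=F(0,0,z)$. By \eqref{contx} we have $|D_zF(x,0,z)-DF_0(z)||z|\le L\Xi(|z|)$, where $\Xi:=\eps\Psi(0,\cdot)+\Psi^+_{B_1}-\Psi^-_{B_1}$. Since $\Xi\in\N$ and $\Xi(1)\le2\eps$, it follows that for every $M\ge1$
\begin{equation}\label{h2}
|D_zF(x,0,z)-DF_0(z)|\le2L\eps M^{q-1}\qquad\text{for }|z|\le M.
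\end{equation}

\textbf{Step 2: The barrier.} Let $g$ be a standard mollification of $u$ at scale $\delta$. By Lemma \ref{lem:hc} with $\Theta_0=1$, there is a universal $\gamma_0\in(0,1)$ such that, on $\overline B_{1/2}$,
\[
|g|\le1,\qquad|u-g|\le k_0:=c\delta^{\gamma_0},\qquad|Dg|+|D^2g|\le M/2,\quad\text{where }M:=c\delta^{-2}\ge1 .
\]
Let $h$ be the function given by Lemma \ref{lem:h} for $F_0$ and $g$. It satisfies $|Dh|\le M$, and it satisfies \eqref{lieb}, which does not involve $M$.

\textbf{Step 3: Comparison on level sets.} Fix $k\ge k_0$ and put $A:=\{x\in B_{1/2}:u>h+k\}$. Since $u\le h+k$ on $\partial B_{1/2}$, we have $(u-h-k)_+\in W^{1,1}_0(B_{1/2})$. Lemma \ref{lem:bar} with $\phi=h+k$ and the inequality $t\le1+2\Psi(x,t)$ give
\begin{equation}\label{h3}
\int_A\big[\Psi(x,|Du|)+\Psi(x,|Dh|)+|Du-Dh|\big]\,dx\le cM^q|A| .
\end{equation}
On $A$ we have $-1\le h+k<u\le1$. So the first inequality of Lemma \ref{lem:bar}, \eqref{h1} and \eqref{h3} imply
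\[
\int_A\big[F(x,0,Du)-F(x,0,Dh)\big]\,dx\le c\,\eps M^q|A| .
\]
Next we test \eqref{EL} with $(u-h-k)_+$ and use \eqref{h2} and \eqref{h3}:
\[
\Big|\int_A\langle D_zF(x,0,Dh),Du-Dh\rangle\,dx\Big|
=\Big|\int_A\langle D_zF(x,0,Dh)-DF_0(Dh),Du-Dh\rangle\,dx\Big|\le c\,\eps M^{2q}|A| .
\]
For a.e.\ $x\in A$ we apply Lemma \ref{lem:conv} to the integrand $F(x,0,\cdot)$, with $z=Du(x)$ and $\xi=Dh(x)$. Integrating and inserting the last two estimates, we obtain
\[
\int_A|Du-Dh|\,dx\le\big(\delta+c\,\eps M^{2q+2}\delta^{-q-1}\big)|A|\le\big(\delta+c\,\eps\,\delta^{-5q-5}\big)|A|\le c\,\delta\,|A| .
\]

\textbf{Step 4: Conclusion.} The last estimate holds for every $k\ge k_0$. Lemma \ref{lem:st}(ii), applied to $v=u-h-k_0$, gives $u-h\le k_0+c\delta$. The same argument for $-u$ and $-h$ bounds $h-u$. Therefore
\[
\sup_{B_{1/2}}|u-h|\le c\,\delta^{\gamma_0}=c\,\eps^{\kappa_0},\qquad\kappa_0:=\frac{\gamma_0}{5q+6}.
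\]
Take $P(x):=h(0)+\langle Dh(0),x\rangle$. Then \eqref{hta} and the bound on $DP$ follow from \eqref{lieb} after scaling back.
\end{proof}

\section{Proof of Theorem \ref{thm:md}}\label{sec:5}

Fix $\Omega_0\Subset\Omega$ and $\eta\in(0,1)$, and put $d_0:=\frac12\min\{1,\dist(\Omega_0,\partial\Omega)\}$. Let $B_r$ be a ball centered in $\Omega_0$ of radius
\[
r\le r_0:=\min\{r_*(\data,d_0,\eps),d_0/8\},
\]
where $\eps\in(0,1]$ will be chosen shortly. Then $B_{2r}$ is admissible, and Lemma \ref{lem:small} applies to every ball contained in $B_r$.

\textbf{Step 1: Decay of the oscillation.} By Lemma \ref{lem:hta} there is a universal $c_*$ such that
\[
\osc_{B_{\tau r}}u\le c_*(\tau+\eps^{\kappa_0})\osc_{B_r}u\qquad\text{for }\tau\in(0,1/4].
\]
We choose $\tau$ with $2c_*\tau^\eta\le1$, and then $\eps:=\tau^{1/\kappa_0}$. This fixes $r_0\equiv r_0(\data(\Omega_0),\eta)$ and gives $E(B_{\tau r})\le\tau^{-\eta}E(B_r)$. By iteration,
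\begin{equation}\label{decay}
E(B_\rho)\le\tau^{-1}\Big(\frac r\rho\Big)^\eta E(B_r)\qquad\text{for }0<\rho\le r\le r_0 .
\end{equation}
Taking $r=r_0$ we find $\osc_{B_\rho}u\le c\rho^{1-\eta}$, uniformly with respect to the center in $\Omega_0$. Since $\eta$ and $\Omega_0$ are arbitrary, $u\in C^{0,\theta}_\loc(\Omega)$ for all $\theta\in(0,1)$.

\textbf{Step 2: Decay of the energy.} Given $\sigma\in(0,n)$, take $\eta:=\sigma/(nq)$. Let $B_R\subset\Omega_0$ with $R\le1$, and put $r:=r_0R$, so that $B_{2r}\subset B_R$. For $\rho>r/2$, estimate \eqref{morrey} holds with $c=(2/r_0)^n$. For $\rho\le r/2$ we use, in turn, the first inequality of Lemma \ref{lem:eo}, then \eqref{decay} with \eqref{Phi}, and then the second inequality of Lemma \ref{lem:eo}:
\[
\int_{B_\rho}\Psi(x,|Du|)\,dx\le c\rho^n\Psi^+_{B_r}(E(B_{2\rho}))
\le c\rho^n\Big(\frac r\rho\Big)^{q\eta}\Psi^+_{B_r}(E(B_r))
\le c\Big(\frac\rho r\Big)^{n-\sigma}\int_{B_R}\Psi(x,|Du|)\,dx .
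\]
Since $r=r_0R$, this is \eqref{morrey}.\qed

\section{Proof of Theorem \ref{thm:mr}}\label{sec:6}

The hypotheses of Theorem \ref{thm:md} are satisfied, so Section \ref{sec:5} applies. Put
\[
\alpha:=\min\{\mu,\alpha_1,\dots,\alpha_N\},\qquad
\vartheta:=\frac{\alpha\kappa_0}{2(1+\beta_0)},\qquad
\theta:=\frac{\vartheta\beta_0}{2(1+\vartheta)} .
\]
These numbers depend only on the parameters listed in the theorem. In the rest of the proof the constants $c$ may depend on anything except the ball.

Fix $\Omega_0\Subset\Omega$. Choose $\eta>0$ with $\eta\le\min\{\vartheta\beta_0/2,\,1/(2q)\}$, and in case (III) also $\eta\le(1-\gamma)/2$. By \eqref{decay}, $E(B_r)\le cr^{-\eta}$ for all balls centered in $\Omega_0$ with $r\le r_0$. From \eqref{m} and \eqref{Phi} we get $m(B_r)+\osc_{B_r}u\le cr^{1/2}$ in all three cases. Then \eqref{Thpower} yields
\[
\eps(B_r)\le cr^{\alpha/2}.
\]
For $r$ so small that also $r^\vartheta\le1/4$, we apply Lemma \ref{lem:hta} with $\eps=cr^{\alpha/2}$ and $\tau=r^\vartheta$. Writing $\rho:=r^{1+\vartheta}$, we obtain an affine function $P$ with
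\[
\sup_{B_\rho}|u-P|\le c\,r^{\vartheta(1+\beta_0)}\,r^{1-\eta}\le c\,r^{1+\vartheta+\vartheta\beta_0/2}=c\,\rho^{1+\theta}.
\]
This holds for every center in $\Omega_0$ and every sufficiently small $\rho$, with a fixed $c$. By Campanato's characterization of $C^{1,\theta}$ through approximation by affine functions \cite{Cam}, $Du\in C^{0,\theta}_\loc(\Omega_0)$. As $\theta$ does not depend on $\Omega_0$, the proof is complete.\qed

\end{document}
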